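\documentclass[12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\M}{{\mathbb M}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\PP}{{\mathbb P}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title{On crystal structure determination without phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that almost every crystal with $K$ point atoms in its unit cell
is determined, up to translation and inversion, by the Bragg intensities
in a large resolution sphere as soon as there are $3K+26$ of them. With
$3K-3$ intensities almost no crystal is determined. The atoms are not
confined to a grid and may be identical. This confirms, up to an
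additive constant, the parameter count on which the direct methods of
X-ray crystallography rest.
\end{abstract}

\maketitle

\section{Introduction}

An X-ray diffraction experiment records the moduli of finitely many
Fourier coefficients of a crystal and loses their phases. Since the work
of Hauptman and Karle (\cite{KH,Ha}), crystallographers have argued that
the loss is harmless: $K$ atoms have only $3K-3$ coordinates modulo
translation, and the experiment gives more numbers than that. We will
prove that this argument reaches the right conclusion. An excess of $29$
measurements over unknowns is enough, however large $K$ may be.

Let $d\ge2$, let $\T=\R^d/\Z^d$ be the unit cell, and write
$e(x)=e^{2\pi ix}$. A {\em structure} with positive {\em weights}
$Z=(Z_1,\ldots,Z_K)$ and {\em positions} $t=(t_1,\ldots,t_K)\in\T^K$ is
the measure $\sum_jZ_j\delta_{t_j}$. In applications the weights are
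atomic numbers. The {\em structure factors} are
\[
F_h=\sum_{j=1}^K Z_j\,e(h\cdot t_j),\qquad h\in\Z^d .
\]
Fix a finite set $H=-H\subset\Z^d$ consisting of the origin and $M$
pairs $\pm h$. Each pair contributes one {\em intensity}
$|F_h|^2=|F_{-h}|^2$, so the experiment is described by the nonlinear
map
\begin{equation}\label{eq1.1}
\M^Z:\T^K\to\R^M,\qquad
\M^Z(t)=\{|F_h|^2\}_{\pm h\in H\setminus\{0\}} .
\end{equation}
Two structures are {\em equivalent} if a map $y\mapsto a\pm y$ carries
one measure to the other. Equivalent structures have the same
intensities, and the phase problem asks for the converse. Patterson's
homometric structures (\cite{Pa}) show that the converse can fail even
when all intensities are known. One can therefore only hope to prove it
for almost every $t$.

We will say that $H$ is {\em admissible} if
\begin{enumerate}
\item $H$ contains $\{-4,\ldots,4\}^d$;
\item no proper linear subspace of $\R^d$ contains more than $M/(3d)$ of
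the $M$ pairs, and no affine line contains more than $M/(3d)$ points of
$H$.
\end{enumerate}
When $d=3$, every box $\prod_a\{-R_a,\ldots,R_a\}$ with all $R_a\ge4$ is
admissible. An experiment usually measures the lattice points of a
dilate $RE$ of a fixed centered ellipsoid $E$, called the resolution
sphere. This set is admissible for large $R$, since it has order $R^d$
points and a hyperplane contains $O(R^{d-1})$ of them. Convexity is not
required, so the data may have gaps.

Our main result, Theorem \ref{T3.1}, says that an admissible $H$
determines almost every structure with given weights provided that
\begin{equation}\label{eq1.2}
M\ \ge\ dK+\binom{d+4}{4}+\binom d2-4d .
\end{equation}
This reads $M\ge2K+8$ in the plane and $M\ge3K+26$ in space. The weights
are arbitrary, and if they are integers they need not be known in
advance. In the other direction, almost no structure is determined when
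$M\le d(K-1)$.

Balan, Casazza and Edidin \cite{BCE} showed that a linear number of
moduli of frame coefficients determines a signal when the frame is
generic; see also \cite{CEHV}. Their dimension count depends on the
freedom to vary the frame, whereas the Bragg frequencies are fixed. For
Fourier measurements one can vary the signal model instead. This gives
linear bounds for signals that are sparse in a generic basis (\cite{ES})
or lie in a semialgebraic set in generic position (\cite{BDES}). A
crystal allows neither kind of variation.

For atoms in unrestricted positions, the uniqueness results known to us
pass through the autocorrelation of the structure
(\cite{CC,RCLV,BP}). The autocorrelation has $K^2-K+1$ peaks, and order
$K^2$ intensities are used to locate them. Bendory and Edidin \cite{BE}
conjectured a linear bound in a discrete model, where the atoms lie on a
grid and have generic weights; local results in that model are given in
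\cite{GR}. They list weights from a small alphabet and the continuous
nature of the signal among the features which a theory of the physical
problem must still account for. Both are present in \eqref{eq1.1}.

The proof uses complex and real positions for different purposes. Over
$\C$ an atom can be sent to infinity, where it acts as a holographic
reference and makes the problem linear. In Section \ref{sec2} we use
this to show that $\M^Z$ has full rank outside a set of codimension two.
Over $\R$ we have compactness and positivity. In Section \ref{sec3} we
use them to construct one open set of uniquely determined structures,
and then to carry uniqueness from this set to almost every structure.

\section{Analysis of $\M$ for Complex Positions\label{sec2}}

Unless stated otherwise we assume that $K\ge2$, that $H$ is admissible,
and that \eqref{eq1.2} holds. Put
\[
D=d(K-1),\qquad \kappa=\binom d2,\qquad u_0=\binom{d+4}4-1 .
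\]
Thus $u_0$ is the dimension of the space of polynomials in $d$ variables
of degree at most $4$ with no constant term. From $M\ge(9^d-1)/2$ and
$u_0\le5^d-1$ we get
\begin{equation}\label{eq2.1}
M\ge12\kappa,\qquad M-u_0\ge M/3 .
\end{equation}
From \eqref{eq1.2} and $\binom{d+4}4>\binom{d+2}2=\kappa+2d+1$ we get
\begin{equation}\label{eq2.2}
M-u_0>d(K-4)+\kappa,\qquad M>d(K-2)+2\kappa+1 .
\end{equation}

Write $e(h\cdot t_j)=z_j^h$ and allow $z_j$ to range over $(\C^*)^d$.
Then $F_h=\sum_jZ_jz_j^h$, and the intensities become the Laurent
polynomials $F_hF_{-h}$. In logarithmic coordinates the Jacobian matrix
$J$ of $\M^Z$ has the entry
\begin{equation}\label{eq2.3}
Z_j\,h_a\,(F_{-h}z_j^h-F_hz_j^{-h})
\end{equation}
in row $h$ and column $(j,a)$, where $1\le j\le K$ and $1\le a\le d$.
These entries sum to zero over $j$. Hence the rank of $J$ is at most
$D$, and it does not change when the columns of one atom are deleted.

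\begin{thm}[Complex Positions]\label{T2.1}
The set of $z\in((\C^*)^d)^K$ at which $J$ has rank less than $D$ has
codimension at least two.
\end{thm}

We first treat the linear problem which appears when one atom is at
infinity. For a finite set $A\subset\Z^d\setminus\{0\}$ and
$z\in(\C^*)^d$ let
\[
T_z=\bigl\{\,((h\cdot\xi)z^h)_{h\in A}\ :\ \xi\in\C^d\,\bigr\}
\subset\C^A .
\]
The next proof adapts the stationarity argument for secant varieties of
{\AA}dlandsvik \cite{Ad} and of Blomenhofer and Casarotti \cite{BC}.

\begin{lemma}\label{L2.2}
Let $U\subset\C^A$ be a subspace of dimension $u$, and let $n\ge1$.
Suppose that $|A|-u>d(n-1)+\kappa$, and that every proper linear
subspace of $\R^d$ contains at most $(|A|-u)/d$ points of $A$. Then for
generic $z_1,\ldots,z_n$,
\[
\dim(U+T_{z_1}+\cdots+T_{z_n})=u+dn .
\]
\end{lemma}

\begin{proof}
The set $A$ spans $\R^d$, so $\dim T_z=d$. Let $z,z_1,z_2,\ldots$ be
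generic and put $S_k=U+T_{z_1}+\cdots+T_{z_k}$. The increments
\[
\delta_k=\dim S_k-\dim S_{k-1}=d-\dim(T_z\cap S_{k-1})
\]
are nonincreasing. Assume that $\delta_n<d$. Let $k\ge n$ be the first
index with $\delta_k=\delta_{k+1}$, call this common value $m$, and put
$c=d-m\ge1$. Since $d>\delta_n>\cdots>\delta_k=m$, we have
\begin{equation}\label{eq2.4}
\dim S_k\le u+mk+c(n-1)+\tfrac12c(c-1).
\end{equation}

By the choice of $k$, $T_z\cap S_{k-1}=T_z\cap S_k$. The left side does
not depend on $z_k$ and the right side is symmetric in
$z_1,\ldots,z_k$. So this $c$-dimensional space depends on $z$ alone,
and we denote it by $N_z$. Let $V$ be the span of the spaces $N_z$ for
generic $z$. It is contained in $S_{k-1}$ for every generic choice of
$k-1$ points. For $j\le k$ it follows that
\[
T_{z_j}\cap\Bigl(V+\sum_{i<j}T_{z_i}\Bigr)\subset
T_{z_j}\cap\Bigl(U+\sum_{i\le k,\ i\ne j}T_{z_i}\Bigr)=N_{z_j},
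\]
and therefore
\begin{equation}\label{eq2.5}
\dim S_k\ge\dim V+mk .
\end{equation}

Identify the dual of $\C^A$ with the space of Laurent polynomials
$f=\sum_{h\in A}f_hz^h$. The pairing of $f$ with $((h\cdot\xi)z^h)_h$ is
the derivative of $f$ at $z$ in the logarithmic direction $\xi$. So at a
generic point the differentials of the polynomials which annihilate $V$
span a space of dimension at most $m$, and any $m+1$ of these
polynomials are algebraically dependent. Now Laurent polynomials whose
lexicographic leading exponents are linearly independent are
algebraically independent. Hence the leading exponents of the
annihilator of $V$ lie in a subspace $W\subset\R^d$ of dimension $m$.
The number of these exponents is the dimension of the annihilator, so
$\dim V\ge|A\setminus W|$. By \eqref{eq2.4} and \eqref{eq2.5},
\[
|A\setminus W|-u\le c(n-1)+\tfrac12c(c-1).
\]
On the other hand $|A\cap W|\le m(|A|-u)/d$, also when $m=0$. This gives
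\[
|A\setminus W|-u\ge\frac cd(|A|-u)>c(n-1)+\tfrac12c(d-1),
\]
which is a contradiction.
\end{proof}

We will apply the lemma to sets $A\subset H$ which contain at most one
member of each pair $\pm h$. For such sets its second hypothesis follows
from admissibility whenever $|A|-u\ge M/3$.

\begin{proof}[Proof of Theorem \ref{T2.1}]
If the theorem is false, there is a nonzero Laurent polynomial $G$, not
a monomial, which divides all the $D\times D$ minors of $J$. After
renumbering the atoms we may assume that two terms of $G$ have different
exponents in $y=z_K$. Delete the columns of atom $K$, and put $n=K-1$.

{\em Step 1: one atom goes to infinity.}
The Newton polytope of $G$ with respect to $y$ is not a point, so it has
an edge. Let $h_0$ be a primitive lattice vector parallel to this edge.
The normal cone of the edge has dimension $d-1\ge1$. We can therefore
choose $w\in\R^d$ which is minimized on the polytope exactly along the
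edge and satisfies $w^\perp\cap\Z^d=\Z h_0$. Give $y^h$ the degree
$-h\cdot w$, and give the other variables degree zero. The part of $G$
of highest degree is a monomial in $y$ times a Laurent polynomial
$g(s,z_1,\ldots,z_n)$, where $s=y^{h_0}$. At least two different powers
of $s$ occur in $g$.

Index the rows of $J$ by $A_+\cup\Lambda$, where
\[
A_+=\{h\in H: h\cdot w>0\},\qquad
\Lambda=\{mh_0\in H: m\ge1\},
\]
and put $L=|\Lambda|$. By admissibility $2L\le M/(3d)$. Replace each row
of \eqref{eq2.3} by its part of highest degree. Up to invertible factors
in the rows and columns, this gives the matrix $J_0$ with entries
\begin{equation}\label{eq2.6}
h_az_j^h\quad(h\in A_+),\qquad
h_a(\alpha_hz_j^h-\beta_hz_j^{-h})\quad(h\in\Lambda).
\end{equation}
Here, for $h=mh_0$,
\begin{equation}\label{eq2.7}
\alpha_h=F^\circ_{-h}+Z_Ks^{-m},\qquad
\beta_h=F^\circ_h+Z_Ks^m,\qquad
F^\circ_{\pm h}=\sum_{j\le n}Z_jz_j^{\pm h} .
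\end{equation}
Up to an invertible factor, a maximal minor of $J_0$ is either zero or
the part of highest degree of the corresponding minor of $J$. So it is
divisible by $g$. For generic $z_1,\ldots,z_n$ the equation $g=0$ has a
root $s\in\C^*$, and there the columns of $J_0$ are dependent.

Write $s=s_1/s_0$ and multiply the row $mh_0$ by $(s_0s_1)^m$. Then the
rank of $J_0$ makes sense for all $s\in\PP^1$, with
$(\alpha_h:\beta_h)=(1:0)$ at $s=0$ and $(\alpha_h:\beta_h)=(0:1)$ at
$s=\infty$. Since $\PP^1$ is compact, we obtain:

\smallskip
\noindent$(*)$ {\em For all $z_1,\ldots,z_n$ there is an $s\in\PP^1$ at
which the columns of $J_0$ are dependent.}
\smallskip

{\em Step 2: the other atoms are separated into two groups.}
We cut the frequencies by a hyperplane, as in the tropical approach to
interpolation (\cite{Dr}). Each level set of $h\cdot w$ in $H$ lies on a
line and so has at most $M/6$ points. Also $|A_+|=M-L\ge11M/12$. Hence
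there is a number $\tau>0$, not a value of $h\cdot w$ on $H$, such that
\[
B=\{h\in H:h\cdot w>\tau\}\quad\text{satisfies}\quad
\tfrac5{12}M\le|B|\le\tfrac7{12}M .
\]
Let $n_1$ be the largest integer with $d(n_1-1)+\kappa<|B|$. By
\eqref{eq2.1},
\begin{equation}\label{eq2.8}
n_1\ge\frac{|B|-\kappa}d\ge\frac M{3d}\ge2L .
\end{equation}
By Lemma \ref{L2.2} with $U=0$, the matrix $J_1=(h_az_j^h)$, with
$h\in B$ and $j\le\min(n,n_1)$, generically has independent columns. If
$n\le n_1$ this contradicts $(*)$, so assume $n>n_1$.

For $j\le n_1$ replace $z_j$ by $\lambda^wz_j$, where $\lambda>0$. This
multiplies $z_j^h$ by $\lambda^{h\cdot w}$ and leaves \eqref{eq2.7}
unchanged. Multiply the columns of these atoms by $\lambda^{-\tau}$,
multiply each row $h\in B$ by $\lambda^{\tau-h\cdot w}$, and let
$\lambda\to\infty$. The limit is block diagonal. One block is $J_1$. The
other is the submatrix $J_2$ of \eqref{eq2.6} with rows
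$(A_+\setminus B)\cup\Lambda$ and atoms $n_1<j\le n$. By $(*)$ and
compactness, for generic $z_1,\ldots,z_n$ there is an $s\in\PP^1$ at
which the columns of $J_2$ are dependent.

{\em Step 3: there is no such $s$.}
Consider the two sets $(A_+\setminus B)\cup\Lambda$ and
$(A_+\setminus B)\cup(-\Lambda)$, together with the sets obtained from
the first by deleting one point of $\Lambda$. Each has at least
$M-|B|-1\ge M/3$ points, and by \eqref{eq2.2}
\[
M-|B|-1\ge M-dn_1-\kappa-1>d(n-n_1-1)+\kappa .
\]
So Lemma \ref{L2.2} applies to each of them with $U=0$ and $n-n_1$
points. Fix generic $z_j$ for $j>n_1$. The first two sets show that
$J_2$ has independent columns at $s=0$ and at $s=\infty$.

Now regard $(\alpha,\beta)\in\C^{2L}$ as free variables, and let
$R\subset\C^{2L}$ be the set where the columns of $J_2$ are dependent.
The remaining sets show that for each $h\in\Lambda$ some maximal minor
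of $J_2$ which omits the row $h$ is nonzero at $\alpha=(1,\ldots,1)$,
$\beta=0$. This minor does not involve $\alpha_h$ or $\beta_h$. A common
factor of all the maximal minors is therefore constant, so $R$ is empty
or has codimension at least two. Consequently the vectors
$(F^\circ_{\pm h})_{h\in\Lambda}$ for which \eqref{eq2.7} lies in $R$
for some $s\in\C^*$ are contained in a proper subvariety of $\C^{2L}$.

It remains to avoid this subvariety by moving the first $n_1$ atoms. In
terms of the variables $x_j=z_j^{h_0}$, the map
$(x_1,\ldots,x_{n_1})\mapsto(F^\circ_{\pm h})_{h\in\Lambda}$ has
logarithmic Jacobian $(mZ_jx_j^m)$, where $m$ runs over $2L$ distinct
nonzero integers. By \eqref{eq2.8} this matrix generically has rank
$2L$, so the map is dominant. Thus for generic $z_1,\ldots,z_n$ the
columns of $J_2$ are independent for every $s\in\PP^1$. This contradicts
Step 2.
\end{proof}

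We will also need a rank condition at structures in which several atoms
coincide. For $1\le k\le K-1$ let
\[
X_k=\{t\in\T^K: t_{k+1}=\cdots=t_K=0\}.
\]
Let $\xi_2,\ldots,\xi_k\in\R^d$, and let $P$ be a real polynomial in $d$
variables of degree at most $4$ with no constant term. For $t\in X_k$
put
\begin{equation}\label{eq2.9}
\Phi_h=P(ih)+i\sum_{j=2}^k(h\cdot\xi_j)\,e(h\cdot t_j).
\end{equation}
We call $t\in X_k$ {\em regular} if the linear map
\[
(\xi_2,\ldots,\xi_k,P)\mapsto
\{\operatorname{Re}(\overline{F_h}\,\Phi_h)\}_{h\in H}
\]
is injective.

\begin{prop}\label{P2.3}
For $1\le k\le K-2$ the regular points are dense in $X_k$.
\end{prop}

\begin{proof}
We have $2\operatorname{Re}(\overline{F_h}\Phi_h)
=F_{-h}\Phi_h+F_h\Phi_{-h}$. So the entries of the matrix of our map are
Laurent polynomials in $z_1,\ldots,z_k$, and it is enough to find
complex positions at which its columns are independent.

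Choose $w\in\R^d$ with positive, rationally independent coordinates, and
let $A=\{h\in H:h\cdot w>0\}$. Put $z_1=\lambda^{-w}$ and divide the row
$h\in A$ by $Z_1\lambda^{h\cdot w}$. Since $\Phi_{\pm h}$ does not
involve $z_1$, this row tends to $\Phi_h$ as $\lambda\to\infty$. The
columns of the limit span $U+T_{z_2}+\cdots+T_{z_k}$, where $U$ consists
of the restrictions to $A$ of the polynomials of degree at most $4$ with
no constant term. Because $A\cup\{0\}$ contains $\{0,\ldots,4\}^d$, we
have $\dim U=u_0$. This settles the case $k=1$. For $k\ge2$ we have
$|A|=M$ and $k-1\le K-3$, so Lemma \ref{L2.2} applies by \eqref{eq2.1}
and \eqref{eq2.2}.
\end{proof}

\section{Analysis of $\M$ for Real Positions\label{sec3}}

We return to positions in $\T$. A {\em trivial motion} of $\T^K$ is a
composition of a common translation, the inversion $t\mapsto-t$, and
permutations of atoms of equal weight. We identify the quotient of
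$\T^K$ by translations with the $D$-dimensional torus $X=X_{K-1}$. The
trivial motions induce a finite group $\Gamma$ of transformations of
$X$, and $\M^Z$ is constant on its orbits.

\begin{thm}[Real Positions]\label{T3.1}
Let $H$ be admissible and suppose that \eqref{eq1.2} holds. Let $Z$ and
$Z'$ be any vectors of positive weights, of lengths $K$ and $K'\le K$.
Then for generic $t\in\T^K$, every $t'\in\T^{K'}$ with
$\M^{Z'}(t')=\M^Z(t)$ defines a structure equivalent to that of $t$.
\end{thm}

Here {\em generic} means outside the zero set of a nonzero trigonometric
polynomial. Such positions form an open dense set of full measure. No
condition is imposed on $t'$.

The proof needs two lemmas. The first says that a positive measure which
is compared with a two-point measure is controlled by moments of order
at most four, uniformly as the two points merge. It uses the classical
device of a nonnegative polynomial which vanishes on the support.

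\begin{lemma}\label{L3.2}
Let $\mu,\nu$ be finite positive measures of equal mass on the ball
$|y|\le\rho\le1$ in $\R^d$, with $\mu$ supported on $\{0,b\}$, where
$0<|b|\le\rho$. Put $\Delta_\gamma=\int y^\gamma\,d(\nu-\mu)$ and
$\|\Delta\|=\max_{|\gamma|\le4}|\Delta_\gamma|$. Then
\[
\Bigl|\int e(h\cdot y)\,d(\nu-\mu)-
\sum_{1\le|\gamma|\le4}\frac{(2\pi ih)^\gamma}{\gamma!}\Delta_\gamma
\Bigr|\le C\rho\,\|\Delta\|,
\]
where $C$ depends only on $d$ and $h$. If $\|\Delta\|=0$ then $\nu=\mu$.
\end{lemma}

\begin{proof}
Let $Q(y)=|y|^2|y-b|^2$. Since $\int Q\,d\mu=0$, we have
$\int Q\,d\nu\le C\|\Delta\|$. If $\|\Delta\|=0$, then $\nu$ is
supported on $\{0,b\}$ and has the same mass and mean as $\mu$, so
$\nu=\mu$.

Let $g$ be the difference between $e(h\cdot y)$ and its Taylor
polynomial of degree $4$, and let $\varepsilon=|b|$. The function
$g_1(x)=\varepsilon^{-5}g(\varepsilon x)$ has bounded $C^2$ norm on
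$|x|\le2$. Choose a polynomial $q_1$ of degree at most $3$, with bounded
coefficients, which has the same value and gradient as $g_1$ at $0$ and
at the unit vector $b/\varepsilon$. Then
\[
|g_1(x)-q_1(x)|\le C|x|^2|x-b/\varepsilon|^2\qquad(|x|\le2).
\]
The polynomial $q(y)=\varepsilon^5q_1(y/\varepsilon)$ has coefficients
$O(\varepsilon^2)$ and satisfies $|g-q|\le C\varepsilon Q$ for
$|y|\le2\varepsilon$. For $2\varepsilon\le|y|\le\rho$ we have
$|g|+|q|\le C|y|^5$ and $Q\ge|y|^4/4$. Hence $|g-q|\le C\rho Q$ on the
whole ball, and
\[
\Bigl|\int g\,d(\nu-\mu)\Bigr|\le
\Bigl|\int q\,d(\nu-\mu)\Bigr|+C\rho\int Q\,d\nu\le C\rho\|\Delta\| .
\qedhere
\]
\end{proof}

The second lemma produces an open set on which uniqueness holds. We
detach the atoms from a single cluster one at a time, lightest first.

\begin{lemma}\label{L3.3}
Let $Z,Z'$ be nondecreasing vectors of $K$ positive weights with the
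same sum, and suppose $Z\le Z'$ in the lexicographic order. There is a
nonempty open set $O\subset X$ with the following property. If $t\in O$
and $\M^{Z'}(t')=\M^Z(t)$, then $Z'=Z$ and a trivial motion carries $t'$
to $t$.
\end{lemma}

\begin{proof}
Call $t\in X_k$ {\em $k$-good} if the equation $\M^{Z'}(t')=\M^Z(t)$
implies that $Z'_j=Z_j$ for $j\le k$ and that a trivial motion for the
weights $Z'$ carries $t'$ to $t$. We show by induction that the $k$-good
points contain a nonempty open subset of $X_k$. The case $k=K-1$ is the
lemma.

Let $k=1$, and suppose that $p=t_1$ satisfies $2p\ne0$ and $3p\ne0$. Let
$t'$ have the same intensities as $t$. The autocorrelations
\[
\sum_{i,j}Z_iZ_j\delta_{t_i-t_j}\quad\text{and}\quad
\sum_{i,j}Z'_iZ'_j\delta_{t'_i-t'_j}
\]
have the same Fourier coefficients on $H$, including the origin. The
nonnegative function
\[
\prod_{x\in\{0,p,-p\}}\ \sum_{a=1}^d\sin^2\pi(y_a-x_a)
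\]
has its frequencies in $H$ and vanishes exactly on $\{0,p,-p\}$. So the
second autocorrelation, like the first, is supported on these three
points. Omitting one factor from the product shows that the two have the
same mass at each point. Since $2p,3p\ne0$, the structure $t'$ occupies
exactly two sites, which differ by $p$. The sum and the product of their
masses are the same as for $t$, so one of the sites has mass $Z_1$. All
the weights $Z'_j$ are at least $Z_1$. Hence this site holds a single
atom, $Z'_1=Z_1$, and $t$ is $1$-good.

Now let $1\le k\le K-2$. By the induction hypothesis and Proposition
\ref{P2.3} there is a point $t^*\in X_k$ which is both $k$-good and
regular. We claim that all points of $X_{k+1}\setminus X_k$ near $t^*$
are $(k+1)$-good. If not, there is a sequence of such points $t\to t^*$,
each with a point $t'$ which violates the definition. We suppress the
index of the sequence.

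Pass to a subsequence along which $t'$ converges. Since $t^*$ is
$k$-good, we have $Z'_j=Z_j$ for $j\le k$, and after a trivial motion we
may assume $t'\to t^*$. After further translations tending to zero we
may also assume $t'_1=t_1$. Consider the measures
\[
\mu=\sum_{j>k}Z_j\delta_{t_j},\qquad \nu=\sum_{j>k}Z'_j\delta_{t'_j}.
\]
They have equal mass, they lift to a ball about $0$ in $\R^d$ of radius
$\rho\to0$, and $\mu$ is supported on $\{0,t_{k+1}\}$. With the notation
of Lemma \ref{L3.2}, put
\[
P(x)=\sum_{1\le|\gamma|\le4}\frac{(2\pi x)^\gamma}{\gamma!}
\Delta_\gamma,\qquad
\xi_j=2\pi Z_j(t'_j-t_j)\quad(2\le j\le k),
\]
where $t'_j-t_j$ is taken as a small vector in $\R^d$. Let
$\eta=\|\Delta\|+\sum_j|\xi_j|$, so that $\eta\to0$. Lemma \ref{L3.2}
shows that the structure factors of $t'$ and $t$ satisfy
\[
F'_h-F_h=\Phi_h+o(\eta),
\]
where $\Phi_h$ is given by \eqref{eq2.9} at the point $t^*$. Therefore
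\[
0=|F'_h|^2-|F_h|^2=
2\operatorname{Re}\bigl(\overline{F_h(t^*)}\,\Phi_h\bigr)+o(\eta)
\qquad(h\in H).
\]
Because $t^*$ is regular, this forces $\eta=0$ far enough along the
sequence. Then $t'_j=t_j$ for $j\le k$, and $\nu=\mu$ by Lemma
\ref{L3.2}. The lexicographic hypothesis gives
$Z'_j\ge Z'_{k+1}\ge Z_{k+1}$ for all $j>k$. So the site $t_{k+1}$,
which has mass $Z_{k+1}$, holds exactly one of the atoms of $\nu$, and
$Z'_{k+1}=Z_{k+1}$. The other atoms of $\nu$ are at $0$. A permutation
of equal weights now carries $t'$ to $t$, contrary to the choice of
$t'$.
\end{proof}

The last step is a continuation argument around a set of codimension
two. A related argument is used for generic global rigidity in
\cite{GHT}.

\begin{proof}[Proof of Theorem \ref{T3.1}]
Arrange both weight vectors in nondecreasing order, and write $\M=\M^Z$
and $\M'=\M^{Z'}$. Let $Y$ and $Y'$ be the Zariski closures of their
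images in $\C^M$. These are irreducible, $\dim Y=D$ by Theorem
\ref{T2.1}, and $\dim Y'\le d(K'-1)$. If $Y\ne Y'$, then
$\M(t)\notin Y'$ for generic $t$ and there is nothing to prove. So
assume $Y=Y'$. Then $K'=K$, and we regard both maps as defined on $X$.

Let $\Sigma,\Sigma'\subset X$ be the sets where $\M$ and $\M'$ fail to
be immersions. By Theorem \ref{T2.1} they are real algebraic sets of
dimension at most $D-2$. The compact semialgebraic set
\[
E=\M^{-1}\bigl(\M(\Sigma)\cup\M'(\Sigma')\bigr)
\]
also has dimension at most $D-2$, because $\M$ is locally injective
outside $\Sigma$. Hence $X\setminus E$ is connected and dense in $X$.

Let $t\in X\setminus E$. The map $\M'$ is an immersion at every solution
$t'$ of $\M'(t')=\M(t)$, so there are finitely many solutions. A
neighborhood of each one is mapped onto a germ of a $D$-dimensional real
analytic manifold at $\M(t)$. Let $N(t)$ be the number of solutions for
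which this germ coincides with the germ defined by $\M$ near $t$.

We claim that $N$ is locally constant. Choose small disjoint
neighborhoods $U_1,\ldots,U_r$ of the solutions, on which $\M'$ is an
embedding. Since $X$ is compact, these sets contain all the solutions
belonging to points in a small connected neighborhood $U$ of $t$. If the
germ of $\M'(U_j)$ coincides with that of $\M(U)$, then $U_j$
contributes exactly one to $N$ at each point near $t$. If it does not,
one of the local analytic equations of $\M'(U_j)$, composed with $\M$,
is not identically zero on $U$. It then vanishes on no open subset of
$U$, and $U_j$ contributes nothing. This proves the claim, so $N$ is
constant on $X\setminus E$.

For generic $t$ the point $\M(t)$ is a smooth point of $Y$. There every
one of our germs is the germ of the real locus of $Y$, so $N$ counts all
the solutions $t'$. If $N=0$ we are done.

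Suppose $N>0$. Then $\M(X)\subset\M'(X)$ by density and compactness. The
two images share a $D$-dimensional germ, so the count obtained by
exchanging $\M$ and $\M'$ is positive as well. Hence $\M(X)=\M'(X)$. The
largest value of each coordinate of $\M$ is $(\sum_jZ_j)^2$, so $Z$ and
$Z'$ have the same sum. Lemma \ref{L3.3}, applied with the
lexicographically smaller vector first, shows that $Z=Z'$. Now evaluate
$N$ at a point of $O\setminus E$ whose stabilizer in $\Gamma$ is
trivial. This gives $N=|\Gamma|$. Thus for generic $t$ there are exactly
$|\Gamma|$ solutions, and they are the points of the orbit $\Gamma t$.
\end{proof}

\begin{cor}\label{C3.4}
Let $H$ be admissible and suppose that \eqref{eq1.2} holds.
\begin{enumerate}
\item If the weights $Z_j$ are integers, then for almost every $t$ the
structure is determined up to equivalence among all structures with at
most $K$ atoms and positive integer weights.
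\item For generic $t\in X$ there is a constant $C(t)$ such that
\[
\operatorname{dist}(t',\Gamma t)\le C(t)\,\|\M^Z(t')-\M^Z(t)\|
\qquad\text{for all }t'\in X.
\]
\end{enumerate}
\end{cor}

\begin{proof}
(1) There are countably many choices of $Z'$, and each excludes a set of
measure zero.

(2) The inequality holds near $\Gamma t$ because $\M^Z$ is an immersion
there. Outside a neighborhood of $\Gamma t$ the norm on the right is
bounded below, by Theorem \ref{T3.1} and compactness.
\end{proof}

Only the additive constant in \eqref{eq1.2} can be improved.

\begin{prop}\label{P3.5}
Let $H$ be any symmetric set with $M\le d(K-1)$. Then almost every
structure with weights $Z$ has the same intensities as an inequivalent
structure with the same weights.
\end{prop}

\begin{proof}
When the positions $t_j$ are distinct, the points of $X$ which define a
structure equivalent to $t$ form the orbit $\Gamma t$. If the generic
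rank of $\M^Z$ is less than $D$, then the fiber through a generic point
has positive dimension and we are done.

Otherwise $M=D$, and $\M^Z$ is a local diffeomorphism almost everywhere.
An element of $\Gamma$ acts on $X=\T^{K-1}$ by one integer matrix in
each of the $d$ coordinate directions. So the points with nontrivial
stabilizer form a set $S$ of codimension at least $d\ge2$. For almost
every $t$, $\M^Z(t)$ is a regular value outside $\M^Z(S)$. Join it to a
point outside the compact set $\M^Z(X)$ by an arc which avoids $\M^Z(S)$
and is transverse to $\M^Z$. The preimage of this arc, taken modulo
$\Gamma$, is a compact one-dimensional manifold. Its boundary points are
the orbits in the fiber through $t$. Their number is therefore even, and
so at least two.
\end{proof}

{\it Remark}: Let $d=3$. A cell of volume $V$ has about $2\pi V/(3r^3)$
pairs of reflections up to resolution $r$. Fix the shape of the cell and
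the volume $v=V/K$ per atom, and let $K\to\infty$. Theorem \ref{T3.1}
and Proposition \ref{P3.5} give a sharp transition at
\[
r_*=(2\pi v/9)^{1/3}.
\]
For fixed $r<r_*$ and large $K$ almost every structure is determined,
and for fixed $r>r_*$ and large $K$ almost none is. For
$v=18$~\AA$^3$, a typical volume per non-hydrogen atom in an organic
crystal, $r_*$ is about $2.3$~\AA. A bound of order $K^2$ on the number
of intensities would instead require $r$ to shrink like $K^{-1/3}$.

In space our results leave open the range $3K-2\le M\le3K+25$, and we
expect that $3K-2$ intensities are enough. The proof gives no efficient
algorithm and no bound on $C(t)$. It also does not cover structures with
a prescribed nontrivial space group, which form a set of measure zero in
$\T^K$ and call for their own parameter count.

\end{document}
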